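\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathfrak F}
\newcommand{\GG}{\mathfrak G}
\newcommand{\g}{\mathfrak g}
\newcommand{\HH}{\mathcal H}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Splitting and perturbation theorems for quasi-linear\\ elliptic systems of higher order in $W^{m,p}$, $1<p<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Gromoll--Meyer splitting theorem, a Morse lemma and a Marino--Prodi perturbation theorem for a class of non-$C^2$ functionals on Banach spaces. They apply to multiple integrals on $W^{m,p}(\Omega,\R^N)$, $1<p<\infty$, with no regularity of the critical points, under growth conditions whose exponents are optimal. For $p=2$ they strengthen theorems of G.~Lu: the splitting is bi-Lipschitz, the reduced functional is $C^2$, and the smoothness assumption in his perturbation theorem is superfluous. For $p>2$ and Skrypnik's growth conditions, splitting holds at smooth critical points of smooth integrands and fails in general.
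\end{abstract}

\tableofcontents

\section{Introduction}

The Morse relations require little more than a $C^1$ functional with some compactness. To use them one must also read off the topology near a critical point from the second variation. The classical tools for this are the splitting theorem of Gromoll and Meyer \cite{GM} and the perturbation theorem of Marino and Prodi \cite{MP}, which concern $C^2$ functionals with Fredholm Hessians on Hilbert spaces. Neither applies to a general multiple integral
\begin{equation}\label{e:F}
\FF(u)=\int_\Omega F(x,Ju)\,dx,\qquad Ju=(u,Du,\dots,D^mu),
\end{equation}
on $W^{m,p}(\Omega,\R^N)$. For $p=2$ it is usually not $C^2$. For $p>2$ its Hessian is not Fredholm. For $p<2$ its second variation is not even finite on the whole space.

We use the following notation. $B_X(\rho)$ is the open ball of radius $\rho$ about $0$ in $X$, and $c,C$ are positive constants which may change from line to line. $\Omega\subset\R^n$, $n\ge2$, is a bounded Lipschitz domain, $1<p<\infty$, and $r=\min\{p,2\}$. For $s\in\{p,r\}$ and $0\le k\le m$ put
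\[
\frac1{s_k}=\frac1s-\frac{m-k}n\quad\text{if }(m-k)s<n,\qquad s_k=\infty\quad\text{if }(m-k)s>n.
\]
If $(m-k)s=n$, let $s_k$ be any finite number larger than $\max\{p,2\}$, with $r_k=p_k$ when $p\le2$. The integrand $F(x,\xi)$, $\xi=(\xi^0,\dots,\xi^m)$, is measurable in $x$ and $C^2$ in $\xi$, and $F(\cdot,0)\in L^1$. The letter $\g$ stands for a positive nondecreasing function of $\sum_{p_k=\infty}|\xi^k|$. Given $a\in L^1(\Omega)$, $a\ge1$, put
\[
E=a(x)+\sum_{p_k<\infty}|\xi^k|^{p_k},\qquad
\Lambda=(1+|\xi^m|)^{p-2},\qquad
R[\eta]=\sum_{k<m,\ r_k>2}E^{1-2/r_k}|\eta^k|^2 .
\]
We consider two sets of growth conditions.

\medskip\noindent
\textsf{Hypothesis} $\FF_p$ ($p\ge2$). $F_{\xi^k}(\cdot,0)\in L^{p_k'}$ and, with $a=1$,
\[
|F_{\xi^k\xi^l}|\le\g E^{1-1/p_k-1/p_l},\qquad F_{\xi^m\xi^m}[\eta^m,\eta^m]\ge\g^{-1}\Lambda|\eta^m|^2 .
\]

\noindent
\textsf{Hypothesis} $\GG_p$ ($1<p<\infty$). For some $a$,
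\begin{gather}
|F_{\xi^k}|\le\g E^{1-1/p_k}\qquad(0\le k\le m),\label{G1}\\
\g^{-1}\Lambda|\eta^m|^2-\g R[\eta]\ \le\ F_{\xi\xi}[\eta,\eta]\ \le\ \g\Lambda|\eta^m|^2+\g R[\eta].\label{G2}
\end{gather}

The first goes back to Skrypnik \cite{Sk}. Hypothesis $\FF_{p,N,m,n}$ of Lu \cite{Lu} is its subcritical version, in which the exponent is strictly smaller when $p_k,p_l<\infty$ and $k+l<2m$. Hypothesis $\FF_2$ implies $\GG_2$; see Appendix~\ref{app}.

For $p=2$, Lu \cite{Lu} proved a splitting theorem which needs no regularity of the critical point. It gives a homeomorphism and a reduced functional of class $C^1$ (of class $C^{1,1}$ if the functional is), and it is used in this form in \cite{Lu2}. His Marino--Prodi theorem assumes in addition that the reduction map is $C^1$ and the reduced functional is $C^2$. For \eqref{e:F} he verifies this only at smooth critical points.

For $p\ne2$ the results known to us concern second order problems. Cingolani and Vannella \cite{CV1,CV2} obtained critical group estimates and a perturbation theorem for scalar equations with $p>2$. Cingolani, Degiovanni and Vannella \cite{CDV2} extended the estimates to all $p>1$. Systems coupled through the terms of order zero are treated in \cite{CCMV,Bo}, and Morse homology in \cite{ACS}. These works rely on regularity theory, which is not available for general systems. The exception is \cite{CDV1}, which gives estimates at nonregular solutions of scalar equations for $p$ in a left neighborhood of $2$. Bobylev and Burman \cite{BB} obtained normal forms in spaces of smooth functions.

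We isolate what is needed in the following assumption. For a $C^1$ functional $f$ write
\[
\Delta(u,v)=\langle f'(u+v)-f'(u),v\rangle .
\]

\begin{hypothesis}\label{hyp}
A Banach space $(X,\|\cdot\|)$ is continuously and densely embedded in a reflexive Banach space $(X_0,\|\cdot\|_0)$, and $X_1$ is a dense linear subspace of $X$. The set $U\subset X$ is open and $f\in C^1(U,\R)$. For each $u\in U$ there is a function $Q_u:X_0\to(-\infty,+\infty]$, which is a quadratic form on the linear subspace $\HH_u=\{Q_u<\infty\}$, such that:
\begin{itemize}
\item[(A1)] $\Delta(u,v)=\int_0^1Q_{u+tv}(v)\,dt$ if $[u,u+v]\subset U$, and $t^{-2}\Delta(u,tv)\to Q_u(v)$ as $t\to0$ if $v\in X\cap\HH_u$.
\item[(A2)] If $u_j\to u$ in $U$ and $v_j\rightharpoonup v$ in $X_0$, then $\liminf Q_{u_j}(v_j)\ge Q_u(v)$. This lower limit is positive if $v=0$ and $\|v_j\|_0=1$.
\item[(A3)] For $v\in X_1$ the function $u\mapsto Q_u(v)$ is finite and continuous.
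\item[(A4)] Either $X_0=X$, and then we put $\kappa=2$; or there is $\kappa\ge2$ such that each point of $U$ has a neighborhood in which
$\Delta(u,v)\ge c(\|v\|^\kappa+Q_u(v))-C\|v\|_0^2$.
\end{itemize}
\end{hypothesis}

Under this hypothesis we prove a splitting theorem and a Morse lemma in Section~\ref{s2}, and a perturbation theorem in Section~\ref{s3}. Together with Section~\ref{s4} they give the following for \eqref{e:F}.
\begin{itemize}
\item Under $\GG_p$ all three theorems hold, for every $p\in(1,\infty)$, $m$ and $N$, with no regularity of the critical points (Theorem~\ref{t:int}).
\item For $p=2$ critical growth is allowed, the splitting is bi-Lipschitz, and the extra assumption in Lu's perturbation theorem always holds (Theorem~\ref{t:hilb}).
\item The exponents $1-2/r_k$ in $R$ cannot be raised when $(m-k)r<n$. In particular, for $p>2$ and $n\ge3$ Lu's hypothesis does not imply the Morse lemma (Theorem~\ref{t:sharp}).
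\item Under $\FF_p$ the splitting theorem does hold in $W^{m,p}_0$ at $C^{m,\sigma}$ critical points of $C^3$ integrands (Theorem~\ref{t:smooth}).
\end{itemize}
The reduced space has dimension equal to the nullity if $p=2$ or $D^mu$ is bounded. In general it can be larger, and Theorem~\ref{t:gap} shows that this is unavoidable.

\section{Splitting theorems for non-$C^2$ functionals on Banach spaces}\label{s2}

\subsection{Statements of the results}

Assume Hypothesis~\ref{hyp}. By Lemma~\ref{l:gard} below, $\HH_u$ is a Hilbert space whose norm is equivalent to $(Q_u+C\|\cdot\|_0^2)^{1/2}$ for large $C$, and $Q_u$ is its inner product minus a form of finite rank. Let $H_u$ be the closure of $X\cap\HH_u$ in $\HH_u$. The \emph{Morse index} $\mu(u)$ and the \emph{nullity} $\nu(u)$ are the index and nullity of $Q_u$ on $H_u$. A critical point is \emph{nondegenerate} if $\nu=0$.

Let $\mu_*(u)$ be the index of $Q_u$ on $X_1$, and let $\mu^*(u)$ be the largest dimension of a subspace of $X_0$ on which $Q_u\le0$. Then
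\[
\mu_*\le\mu\le\mu+\nu\le\mu^*<\infty .
\]
If $X_1$ is dense in $\HH_u$, then $H_u=\HH_u$ and negative definite subspaces can be approximated from $X_1$. In that case $\mu_*=\mu$ and $\mu^*=\mu+\nu$.

We say that $f$ \emph{splits} at a critical point $u_0$ along a topological direct sum $X=Z\oplus Y\oplus W$ if the following hold for some $\epsilon>0$.
\begin{itemize}
\item[(S1)] There is a continuous map $\varphi:B_Z(\epsilon)\to Y\oplus W$ with $\varphi(0)=0$ such that, near $u_0$, the solutions of $f'(u)|_{Y\oplus W}=0$ are exactly the points $u_0+z+\varphi(z)$.
\item[(S2)] $f^\circ(z)=f(u_0+z+\varphi(z))$ is $C^1$, with derivative $f'(u_0+z+\varphi(z))|_Z$.
\item[(S3)] There is a homeomorphism $\Phi$ of $B_Z(\epsilon)\times B_Y(\epsilon)\times B_W(\epsilon)$ onto an open neighborhood of $0$ in $X$ with $\Phi(z,y,w)-z\in Y\oplus W$, $\Phi(z,0,0)=z+\varphi(z)$ and
\[
f(u_0+\Phi(z,y,w))=\|w\|^2-\|y\|^2+f^\circ(z).
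\]
\end{itemize}

\begin{theorem}[Splitting theorem]\label{t:split}
Under Hypothesis~\ref{hyp}, $f$ splits at every critical point, with $\dim Y=\mu_*$, $\dim Z=\mu^*-\mu_*$ and $f^\circ\in C^{1,1}$. If $X_1$ is dense in $\HH_{u_0}$, then $\dim Y=\mu$ and $\dim Z=\nu$.
\end{theorem}

The nondegenerate case needs no density assumption.

\begin{theorem}[Morse lemma]\label{t:morse}
Under Hypothesis~\ref{hyp}, a nondegenerate critical point $u_0$ is isolated. There are a decomposition $X=X^-\oplus X^+$ with $\dim X^-=\mu$ and a homeomorphism $\Phi$ between neighborhoods of $0$, with $\Phi(0)=0$, such that
\[
f(u_0+\Phi(u^-+u^+))=f(u_0)+\|u^+\|^2-\|u^-\|^2 .
\]
\end{theorem}

For an abelian group $\mathbf K$ and $b=f(u)$, the critical groups are $C_q(f,u)=H_q(\{f\le b\},\{f\le b\}\setminus\{u\};\mathbf K)$. At a nondegenerate critical point they equal $\delta_{q\mu}\mathbf K$ by Theorem~\ref{t:morse}.

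\begin{corollary}[Shifting theorem]\label{c:shift}
If $u_0$ in Theorem~\ref{t:split} is isolated, then $C_q(f,u_0)\cong C_{q-\mu_*}(f^\circ,0)$. This group vanishes unless $\mu_*\le q\le\mu^*$.
\end{corollary}

The next theorem assumes Hypothesis~1.1 of \cite{Lu} with its condition (D1) omitted. The splitting theorem of \cite{Lu} requires $D=H$.

\begin{theorem}\label{t:hilb}
Let $D$ be a dense subspace of a Hilbert space $H$, and let $f$ be $C^1$ near its critical point $0$. Suppose that at each small $x\in D$ the gradient $\nabla f$ has a G\^ateaux derivative $B(x)=P(x)+K(x)$, with $P(x)$ and $K(x)$ bounded and self-adjoint, $P(x)\ge cI$ and $K(0)$ compact. Suppose that $P(x)\to P(0)$ strongly and $K(x)\to K(0)$ in norm as $x\to0$ in $D$.
\begin{itemize}
\item[\rm(i)] $f$ splits along the null, negative and positive spaces $Z,Y,W$ of $B(0)$. The map $\Phi$ is bi-Lipschitz and $f^\circ\in C^{1,1}$.
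\item[\rm(ii)] If $D=H$ and $B$ is strongly continuous near $0$, then $\varphi\in C^1$ and $f^\circ\in C^2$.
\end{itemize}
\end{theorem}

\begin{remark}
In general $\Phi$ cannot be a $C^1$ diffeomorphism. Take $f(u)=\int_\Omega(|Du|^2+\sqrt{1+|Du|^2}-1)$ on $W^{1,2}_0$, with $0\in\Omega$. A $C^1$ Morse chart would give $f(u)=\frac32\|Du\|_2^2+o(\|Du\|_2^2)$. This is false along $tu(x/t)$, $t\to0$, for any nonzero test function $u$.
\end{remark}

\noindent{\bf Plan of the proofs.}
In Section~\ref{s22} we obtain the normal form from convexity along $W$ and concavity along $Y$, without degree theory. The radial change of variables used there is an idea of Duc, Hung and Khai \cite{DHK}. For parametric Morse lemmas for $C^{1,1}$ functions see also \cite{IS}. In Section~\ref{s23} we minimize along a subspace of finite codimension, as in \cite{La,CV1,CDV2}. The main point is Proposition~\ref{p:red}: the resulting function need not be $C^2$, but it is twice differentiable at every point, and its Hessian has the right index and nullity.

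\subsection{Lemmas on convex-concave functionals}\label{s22}

\begin{lemma}\label{l:rad}
Let $T$ be an open subset of a Banach space and let $W$ be a Banach space. Let $h:T\times\bar B_W(\rho)\to\R$ be continuous and $C^1$ in $w$, with $h(\tau,0)=0$ and $D_wh(\tau,w)[w]\ge c\|w\|^\kappa$. Put $\epsilon^2=c\rho^\kappa/\kappa$. There is a homeomorphism $(\tau,w)\mapsto(\tau,\phi_\tau(w))$ of $T\times B_W(\epsilon)$ onto an open neighborhood of $T\times\{0\}$ with $h(\tau,\phi_\tau(w))=\|w\|^2$. It is bi-Lipschitz if $\kappa=2$ and $D_wh$ is Lipschitz.
\end{lemma}

\begin{proof}
For $\|e\|=1$ the function $b(\tau,e,t)=h(\tau,te)^{1/2}$ is strictly increasing in $t$, and $b^2\ge ct^\kappa/\kappa$. So for $0\le s<\epsilon$ the equation $b=s$ has a unique solution $t(\tau,e,s)\in[0,\rho)$. It is continuous by uniqueness and the compactness of $[0,\rho]$, and it tends to $0$ uniformly as $s\to0$. Hence $\phi_\tau(se)=t(\tau,e,s)e$ is continuous. It inverts the continuous map $w\mapsto h(\tau,w)^{1/2}w/\|w\|$, extended by $0$, on the open set $\{\|w\|<\rho,\ h<\epsilon^2\}$.

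In the Lipschitz case $D_wh(\tau,0)=0$, so $b\asymp t$ and $\partial_tb\asymp1$. Also
\[
|h(\tau,te)-h(\tau',te')|\le Ct(\|\tau-\tau'\|+t\|e-e'\|).
\]
Dividing by $b(\tau,e,t)+b(\tau',e',t)$ gives $|b(\tau,e,t)-b(\tau',e',t)|\le C(\|\tau-\tau'\|+t\|e-e'\|)$. The inverse function $t(\tau,e,s)$ then satisfies the same estimates. Since $\|te-t'e'\|\asymp|t-t'|+\min\{t,t'\}\|e-e'\|$, both maps are Lipschitz.
\end{proof}

\begin{lemma}\label{l:min}
Let $X=V\oplus W$ be a topological direct sum of Banach spaces. Let $f$ be $C^1$ near $0$, with $f'(0)|_W=0$ and
\begin{equation}\label{e:cvx}
\Delta(u,w)\ge c\|w\|^\kappa\qquad\text{for small }u\in X,\ w\in W.
\end{equation}
Fix a small $\rho>0$. For small $v\in V$ the equation $f'(v+w)|_W=0$ has exactly one solution $\psi(v)\in\bar B_W(\rho)$, and it minimizes $f(v+\cdot)$ on this ball. The map $\psi$ is continuous and $\psi(0)=0$. The function $g(v)=f(v+\psi(v))$ is $C^1$, with $g'(v)=f'(v+\psi(v))|_V$. If $\kappa=2$ and $f'$ is Lipschitz, then $\psi$ and $g'$ are Lipschitz.
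\end{lemma}

\begin{proof}
Integrating \eqref{e:cvx} gives
\begin{equation}\label{e:tay}
f(u+w)\ge f(u)+\langle f'(u),w\rangle+\tfrac c\kappa\|w\|^\kappa .
\end{equation}
So $f(v+\cdot)$ is bounded below on $\bar B_W(\rho)$, and \eqref{e:tay} at midpoints shows that minimizing sequences are Cauchy. The minimizer is interior as soon as $\|f'(v)|_W\|<c\rho^{\kappa-1}/\kappa$. From \eqref{e:cvx} we get uniqueness and
\[
c\|\psi(v')-\psi(v)\|^{\kappa-1}\le\|f'(v'+\psi(v))-f'(v+\psi(v))\|.
\]
Finally, $g(v')-g(v)$ lies between $f(v'+\psi(v'))-f(v+\psi(v'))$ and $f(v'+\psi(v))-f(v+\psi(v))$. This gives the formula for $g'$.
\end{proof}

\begin{proposition}\label{p:cc}
Let $X=Z\oplus Y\oplus W$ be a topological direct sum and let $f$ be $C^1$ near its critical point $0$. Assume \eqref{e:cvx} and
\begin{equation}\label{e:ccv}
\Delta(u,y)\le-c\|y\|^2\qquad\text{for small }u\in X,\ y\in Y.
\end{equation}
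Then $f$ splits at $0$. If $\kappa=2$ and $f'$ is Lipschitz, then $\Phi$ is bi-Lipschitz and $f^\circ\in C^{1,1}$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:min} to $-f$ along $Y$. For small $x\in Z\oplus W$ it gives a maximizer $\eta(x)\in Y$ and a $C^1$ function $j(x)=f(x+\eta(x))$. By \eqref{e:tay},
\[
j(x+w)\ge f(x+\eta(x)+w)\ge j(x)+\langle j'(x),w\rangle+\tfrac c\kappa\|w\|^\kappa .
\]
Exchanging $x$ and $x+w$ and adding, we see that $j$ satisfies \eqref{e:cvx}. So Lemma~\ref{l:min} gives a minimizer $\psi(z)\in W$ of $j(z+\cdot)$. Then $\varphi(z)=\psi(z)+\eta(z+\psi(z))$ satisfies (S1) and (S2).

Apply Lemma~\ref{l:rad} to $j(x)-f(x+\eta(x)+y)$ and to $j(z+\psi(z)+w)-j(z+\psi(z))$, and call the resulting maps $\phi^-_x$ and $\phi^+_z$. Put
\[
\Phi(z,y,w)=x+\eta(x)+\phi_x^-(y),\qquad x=z+\psi(z)+\phi^+_z(w).
\]
This is a composition of two shears and the two open embeddings of Lemma~\ref{l:rad}, and it satisfies (S3). In the Lipschitz case all four maps are bi-Lipschitz, and Lemma~\ref{l:min} gives $f^\circ\in C^{1,1}$.
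\end{proof}

The proof uses only that $f'(0)$ vanishes on $Y\oplus W$, so parameters may be included in $Z$. The construction commutes with linear isometries that preserve $f$ and the three summands.

\begin{proof}[Proof of Theorem~\ref{t:hilb}]
(i) By the uniform boundedness principle, $\|B(x)\|\le C$ for small $x\in D$. The mean value theorem on segments in $D$, and density, show that $\nabla f$ is Lipschitz near $0$. Since $B(0)$ is coercive plus compact, $\dim(Z\oplus Y)<\infty$. Hence $(B(x)y,y)\le-c\|y\|^2$ on $Y$ for small $x\in D$.

If $x_j\to0$ in $D$ and $v_j\rightharpoonup v$, expanding $(P(x_j)(v_j-v),v_j-v)$ gives
\begin{equation}\label{e:lscH}
\liminf(B(x_j)v_j,v_j)\ge(B(0)v,v)+c\liminf\|v_j-v\|^2 .
\end{equation}
For unit vectors $v_j\in W$ the right side is positive. Therefore $(B(x)w,w)\ge c\|w\|^2$ on $W$ for small $x\in D$. Now approximate $u$, $w$ and $y$ by elements of $D$, and use the mean value theorem and the bound on $\|B\|$. This yields \eqref{e:cvx} with $\kappa=2$ and \eqref{e:ccv}, so Proposition~\ref{p:cc} applies.

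(ii) Let $\Pi$ be the orthogonal projection onto $Y\oplus W$, and let $L(x)=\Pi B(x)|_{Y\oplus W}$. For $e=y+w$, symmetry gives $(B(x)e,w-y)\ge c\|e\|^2$. Thus the self-adjoint operators $L(x)$ have uniformly bounded inverses, and
\[
\|\Pi\nabla f(x+e)-\Pi\nabla f(x)\|\ge c\|e\|.
\]
Let $x=z+\varphi(z)$, $h\in Z$ and $e=-L(x)^{-1}\Pi B(x)h$. Then $\Pi\nabla f(x+t(h+e))=o(t)$, and so $\varphi(z+th)=\varphi(z)+te+o(t)$. If $e'$ is the corresponding vector at $x'$, then
\[
L(x')(e'-e)=\Pi(B(x)-B(x'))(h+e)\to0\qquad\text{as }x'\to x.
\]
Since $\dim Z<\infty$, $\varphi$ is $C^1$. As $\nabla f$ is Lipschitz, the derivative of $\nabla f^\circ$ in the direction $h$ is $(I-\Pi)B(x)(h+e)$, which is continuous in $z$.
\end{proof}

\subsection{A twice differentiable reduction}\label{s23}

Assume Hypothesis~\ref{hyp}. Call a closed subspace $W_0\subset X_0$ of finite codimension \emph{positive at $u$} if $Q_u>0$ on $W_0\setminus\{0\}$. By density it has a complement $V\subset X_1$. Let $\Pi:X_0\to V$ be the projection along $W_0$, let $|\cdot|$ be a Euclidean norm on $V$, and put $W=X\cap W_0$. Then $X=V\oplus W$.

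\begin{lemma}\label{l:gard}
{\rm(i)} If $W_0$ is positive at $u_0$, then for $u$ near $u_0$,
\begin{align}
Q_u(v)&\ge c\|v\|_0^2-C|\Pi v|^2&&(v\in X_0),\label{e:g1}\\
\Delta(u,v)&\ge c(\|v\|^\kappa+\|v\|_0^2)-C|\Pi v|^2&&(v\in X\text{ small}),\label{e:g2}
\end{align}
and $Q_u+C|\Pi\cdot|^2$ is the square of a Hilbert norm on $\HH_u$.

{\rm(ii)} At every $u$ we have $\mu^*(u)<\infty$, and there is a positive subspace of codimension $\mu^*(u)$.
\end{lemma}

\begin{proof}
(i) If \eqref{e:g1} fails, there are $u_j\to u_0$ and $v_j\rightharpoonup v$ with $\|v_j\|_0=1$ and $Q_{u_j}(v_j)+j|\Pi v_j|^2<1/j$. By (A2) the numbers $Q_{u_j}(v_j)$ are bounded below, so $\Pi v=0$, and also $Q_{u_0}(v)\le0$. Hence $v=0$, which contradicts the second part of (A2).

By (A1), \eqref{e:g1} gives $\Delta(u,v)\ge c\|v\|_0^2-C|\Pi v|^2$. If $X_0\ne X$, then (A4) and \eqref{e:g1} also give $\Delta(u,v)\ge c\|v\|^\kappa-C\|v\|_0^2$. A convex combination of these is \eqref{e:g2}. The form $Q_u+C|\Pi\cdot|^2$ dominates $c\|\cdot\|_0^2$ and is lower semicontinuous on $X_0$, so $\HH_u$ is complete.

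(ii) Suppose there is no positive subspace at $u$. Then $0$ lies in the weak closure of $\{\|v\|_0=1,\ Q_u(v)\le0\}$. By the Eberlein--\v Smulian theorem it is the weak limit of a sequence in this set, contrary to (A2).

So by (i), $Q_u$ is an inner product on $\HH_u$ minus a form of finite rank. By the spectral theorem $\mu^*<\infty$, and $Q_u+\sum_{i=1}^{\mu^*}\ell_i^2$ is coercive for suitable $\ell_i\in\HH_u^*$. Coercivity survives small changes of the $\ell_i$. Since $\HH_u\to X_0$ is injective, $X_0^*$ restricts to a dense subspace of $\HH_u^*$, so we may take $\ell_i\in X_0^*$. Their common kernel is positive and has codimension at most $\mu^*$. No positive subspace has smaller codimension.
\end{proof}

Let $u_0$ be a critical point and let $W_0$ be positive at $u_0$. By \eqref{e:g2}, Lemma~\ref{l:min} applies to $f(u_0+\cdot)$. It gives $\psi$ and $g(v)=f(u_0+v+\psi(v))$ on a ball $T\subset V$.

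\begin{proposition}\label{p:red}
If $T$ is small, then $g'$ is Lipschitz and is differentiable at every $v\in T$. With $u=u_0+v+\psi(v)$,
\begin{equation}\label{e:schur}
g''(v)[h,h]=q(h):=\min\{Q_u(\zeta):\zeta\in H_u,\ \Pi\zeta=h\}.
\end{equation}
This form has index $\mu(u)$ and nullity $\nu(u)$.
\end{proposition}

\begin{proof}
{\bf Step 1.} On $H_u\cap W_0$ the form $Q_u$ is the inner product of Lemma~\ref{l:gard}(i). So this subspace has a $Q_u$-orthogonal complement in $H_u$, which $\Pi$ maps isomorphically onto $V$, carrying $Q_u$ to $q$. Thus $q$ has index $\mu(u)$ and nullity $\nu(u)$. By \eqref{e:g1} and (A3), $|q(h)|\le C|h|^2$ uniformly on $T$.

{\bf Step 2.} Let $u,u'$ correspond to $v,v'\in T$. Since $f'(u)$ and $f'(u')$ vanish on $W$,
\[
\langle g'(v')-g'(v),v'-v\rangle=\Delta(u,u'-u)\ge-C|v'-v|^2 .
\]
By minimality, (A1) and (A3), $g(v+h)\le f(u+h)\le g(v)+g'(v)h+C|h|^2$. Therefore
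\begin{equation}\label{e:semi}
|\langle g'(v')-g'(v),v'-v\rangle|\le C|v'-v|^2 .
\end{equation}

{\bf Step 3.} Fix $v$ and $h$, and put $d_t(h)=t^{-2}(g(v+th)-g(v)-tg'(v)h)$. If $\zeta\in X\cap\HH_u$ and $\Pi\zeta=h$, then $g(v+th)\le f(u+t\zeta)$ for small $t$. So (A1) gives $\limsup_{t\downarrow0}d_t(h)\le\frac12Q_u(\zeta)$. Such $\zeta$ are dense in $\{\zeta\in H_u:\Pi\zeta=h\}$, because $V\subset X\cap\HH_u$. Hence $\limsup d_t(h)\le\frac12q(h)$.

{\bf Step 4.} Write the point corresponding to $v+th$ as $u+t\zeta_t$. Then $\Pi\zeta_t=h$, $t\zeta_t\to0$ in $X$, and
\[
\gamma(t):=t^{-1}\langle g'(v+th)-g'(v),h\rangle=t^{-2}\Delta(u,t\zeta_t)=\int_0^1Q_{u+st\zeta_t}(\zeta_t)\,ds .
\]
By \eqref{e:semi} $\gamma$ is bounded, so by \eqref{e:g2} $\zeta_t$ is bounded in $X_0$. Take $t_j\downarrow0$ realizing $\liminf\gamma$, with $\zeta_{t_j}\rightharpoonup\zeta$ in $X_0$. Fatou's lemma, \eqref{e:g1} and (A2) give $Q_u(\zeta)\le\liminf\gamma$.

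We claim that $\zeta\in H_u$. This is clear if $X_0=X$. Otherwise (A4) gives $cQ_u(\zeta_t)\le\gamma(t)+C\|\zeta_t\|_0^2$. So $\zeta_t$ is bounded in the Hilbert space $H_u$, and the claim follows.

Thus $\liminf\gamma\ge q(h)$. Since $d_t(h)=\int_0^1s\gamma(st)\,ds$, Step 3 now yields $d_t(h)\to\frac12q(h)$.

{\bf Step 5.} By \eqref{e:semi} the $C^1$ functions $d_t+C|\cdot|^2$ are convex. They converge pointwise to a quadratic form, so their gradients converge uniformly on compact sets \cite[Theorem 25.7]{Ro}. This says that $g'$ is differentiable at $v$ and that \eqref{e:schur} holds. The bound of Step 1 makes $g'$ Lipschitz.
\end{proof}

\subsection{Proofs of the splitting theorem and the Morse lemma}

\begin{proof}[Proof of Theorem~\ref{t:split}]
Choose $W_0$ positive at $u_0$ and of codimension $\mu^*$. Choose $Y\subset X_1$ of dimension $\mu_*$ on which $Q_{u_0}$ is negative definite. Since $Y\cap W_0=\{0\}$, we may take $V=Z\oplus Y\subset X_1$. Then \eqref{e:g2} gives \eqref{e:cvx}, while (A1) and (A3) give \eqref{e:ccv}. So $f$ splits by Proposition~\ref{p:cc}.

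By \eqref{e:schur}, $g''(v)[y,y]\le Q_u(y)\le-c|y|^2$ on $Y$. Hence Lemma~\ref{l:min} applies to $-g$ along $Y$ and gives the $C^{1,1}$ function $z\mapsto\max_yg(z+y)$. By (S1) this function is $f^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:morse}]
By Proposition~\ref{p:red}, $q=g''(0)$ is nondegenerate of index $\mu$. We use the path method, as in \cite{Pa}. Put $G=g-g(0)-\frac12q$ and $g_t=\frac12q+tG$ for $0\le t\le1$. The gradient $\nabla G$ is Lipschitz and is $o(|v|)$, so $|\nabla g_t(v)|\ge c|v|$ near $0$. In particular $u_0$ is isolated.

The vector field $-G\,\nabla g_t/|\nabla g_t|^2$, extended by $0$, is Lipschitz near $0$ uniformly in $t$. Indeed, $G=O(|v|^2)$ and $\nabla G=O(|v|)$, while the second factor is $O(|v|^{-1})$ with local Lipschitz constant $O(|v|^{-2})$. The function $g_t$ is constant along its flow, so the time one map transforms $g$ into $g(0)+\frac12q$.

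Now apply Lemma~\ref{l:rad} to $f(u_0+v+\psi(v)+w)-g(v)$ and diagonalize $q$. This brings $f$ to the form $f(u_0)-|v^-|^2+|v^+|^2+\|w\|^2$, with $V=V^-\oplus V^+$. Put $X^-=V^-$ and $X^+=V^+\oplus W$. On each of them a radial homeomorphism replaces the norm that appears here by the equivalent norm $\|\cdot\|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:shift}]
In the coordinates of (S3), the contraction $(z,y,tw)$ preserves both the sublevel set and the punctured sublevel set. We are reduced to $f^\circ(z)-|y|^2$ on a finite dimensional space. This function has a Lipschitz gradient, so the classical argument with products of Gromoll--Meyer pairs \cite[Theorems I.5.4, I.5.5]{Ch} applies.
\end{proof}

\section{The Marino--Prodi perturbation theorem}\label{s3}

For $\ell\in X^*$, the functional $f-\ell$ satisfies Hypothesis~\ref{hyp} with the same forms $Q_u$. So nondegeneracy makes sense for any functional that locally equals $f-\ell$.

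\begin{theorem}\label{t:MP}
Assume Hypothesis~\ref{hyp}, and let the norm of $X$ be $C^1$ away from $0$. Let $\mathcal K$ be a nonempty compact set of critical points, and let $\mathcal N\subset U$ be an open neighborhood of $\mathcal K$ containing no other critical point. For every $\epsilon>0$ there are $\tilde f\in C^1(U,\R)$ and $\ell\in X_0^*$ such that:
\begin{itemize}
\item[\rm(i)] $\tilde f-f$ is supported in $\mathcal N$, and $|\tilde f-f|+\|\tilde f'-f'\|<\epsilon$ on $U$.
\item[\rm(ii)] $\tilde f$ has finitely many critical points in $\mathcal N$, and $\tilde f=f-\ell$ near each of them. They are nondegenerate, with Morse indices in $[\min_{\mathcal K}\mu_*,\max_{\mathcal K}\mu^*]$.
\item[\rm(iii)] $\tilde f$ satisfies the Palais--Smale condition if $f$ does.
\end{itemize}
If $X$ is a Hilbert space or a closed subspace of $W^{m,p}$ with $p\ge2$, then $\tilde f-f$ can be taken of class $C^2$, with $C^2$ norm less than $\epsilon$.
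\end{theorem}

\begin{proof}
By \eqref{e:g1}, a subspace positive at one point is positive at all nearby points. Intersecting finitely many, we get $W_0$ positive at every point of $\mathcal K$. Restriction to $V$ identifies its annihilator $L\subset X_0^*$ with $V^*$. The same remark and (A3) show that $\mu^*$ is upper semicontinuous and $\mu_*$ is lower semicontinuous.

Cover $\mathcal K$ by finitely many open balls with centres $u_i\in\mathcal K$ and radii $\rho_i$. Take them so small that the closed balls $S_i$ of radii $2\rho_i$ lie in $\mathcal N$ and have the following properties:
\begin{itemize}
\item \eqref{e:g2} holds whenever $u,u+v\in S_i$;
\item $\mu_*(u_i)\le\mu(u)\le\mu^*(u_i)$ on $S_i$;
\item all solutions of $f'(u)|_W=0$ in $S_i$ are described by one reduction $g_i$ as in Proposition~\ref{p:red}.
\end{itemize}
Let $O$ be the union of the smaller balls, and let $S=\bigcup S_i$.

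If $x_j\in S$ and $f'(x_j)$ converges, pass to a subsequence in one $S_i$ with $\Pi x_j$ convergent. By \eqref{e:g2} it is Cauchy. So $f'$ is proper on $S$, and $\|f'\|\ge\delta>0$ on $S\setminus O$.

Take a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[3/2,\infty)$. For $\ell\in L$ put
\[
\beta(u)=1-\prod_i\bigl(1-\chi(\|u-u_i\|/\rho_i)\bigr),\qquad \tilde f=f-\beta\ell .
\]
For small $\ell$, (i) holds and $\|\tilde f'\|\ge\delta/2$ on $S\setminus O$. Since $\tilde f=f-\ell$ on $O$ and $\tilde f=f$ off $S$, properness gives (iii). In the cases named at the end of the theorem, $\beta$ is $C^2$ with bounded derivatives, which gives the last assertion.

As $\ell$ vanishes on $W$, the critical points of $\tilde f$ in $\mathcal N$ correspond to solutions of $g_i'(v)=\ell|_V$. Each $g_i'$ is a Lipschitz map between spaces of the same dimension. By the area formula it maps $\{\det g_i''=0\}$ to a null set. Choose $\ell$ outside these sets. Then the critical points are nondegenerate by Proposition~\ref{p:red} and isolated by Theorem~\ref{t:morse}. They form a compact set by properness, so there are finitely many.
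\end{proof}

\begin{remark}
In \cite[Section 3]{Lu}, $X$ is a Hilbert space and $B=P+K$ is defined everywhere. There $P$ is strongly continuous and locally uniformly positive, and $K$ is compact and norm continuous. By \eqref{e:lscH}, Hypothesis~\ref{hyp} holds with $X_1=X=X_0$, and $\mu_*=\mu$, $\mu^*=\mu+\nu$. For small $\rho_i$ and $\ell$, the Hessian of $\tilde f-f$ can be absorbed in $P$. So Theorem~\ref{t:MP} contains Lu's perturbation theorem without its assumption (b), and for compact critical sets.
\end{remark}

\section{Applications to multiple integrals}\label{s4}

\subsection{Analytic properties of $\FF$ and the Morse relations}

Let $X$ be a closed subspace of $W^{m,p}(\Omega,\R^N)$, and consider $\FF$ on a translate of $X$. If $p<2$, assume that $X\cap W^{m,2}$ is dense in $X$, as it is for $W^{m,p}_0$ and $W^{m,p}$. Let $X_1=X\cap W^{m,\max\{p,2\}}$, let $X_0$ be the closure of $X$ in $W^{m,r}$, and put
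\[
Q_u(v)=\int_\Omega F_{\xi\xi}(x,Ju)[Jv,Jv]\,dx .
\]

\begin{theorem}\label{t:int}
Under $\GG_p$, $1<p<\infty$, the functional $\FF$ satisfies Hypothesis~\ref{hyp}. Hence Theorems \ref{t:split}, \ref{t:morse}, \ref{t:MP} and Corollary~\ref{c:shift} apply to it. If $p=2$ or $D^mu\in L^\infty$, then $\mu_*(u)=\mu(u)$ and $\mu^*(u)=\mu(u)+\nu(u)$. If $p=2$, both parts of Theorem~\ref{t:hilb} apply.
\end{theorem}

\begin{proof}
We work on a bounded set, where $\g$ may be replaced by a constant. The map $u\mapsto E(x,Ju)$ is continuous into $L^1$. So $\FF$ is $C^1$ by \eqref{G1} and the continuity of Nemytskii operators.

{\bf Step 1: the lower order terms.} Let $\mathcal R_u(v)=\int_\Omega R(x,Ju)[Jv]$. By the H\"older and Sobolev inequalities, $\mathcal R_u(v)\le C\|v\|_0^2$. Moreover,
\begin{equation}\label{e:cpt}
u_j\to u\text{ in }W^{m,p},\quad v_j\rightharpoonup v\text{ in }W^{m,r}\quad\Longrightarrow\quad\mathcal R_{u_j}(v_j)\to\mathcal R_u(v).
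\end{equation}
Indeed, $E(x,Ju_j)^{1-2/r_k}$ converges strongly in $L^{(r_k/2)'}$. If $2<r_k<\infty$, then $|D^kv_j|^2$ is bounded in $L^{r_k/2}$ and converges in measure, so it converges weakly. If $r_k=\infty$, it converges uniformly.

By \eqref{G2},
\begin{equation}\label{e:two}
c\int\Lambda(Ju)|D^mv|^2\le Q_u(v)+\g\mathcal R_u(v)\le C\int\Lambda(Ju)|D^mv|^2+C\|v\|_0^2 .
\end{equation}
The left side is at least $c\|D^mv\|_r^2$, by H\"older's inequality when $p<2$.

{\bf Step 2: (A2).} Pass to a subsequence realizing the lower limit, with $Ju_j\to Ju$ a.e. Let $M_j$ be the square root of the nonnegative matrix $F_{\xi\xi}+\g R$ at $(x,Ju_j)$, and define $M$ likewise at $(x,Ju)$. By Egorov's theorem, $\Omega$ is exhausted up to a null set by sets on which $M$ is bounded and $M_j\to M$ uniformly. On each of them $M_jJv_j\rightharpoonup MJv$ in $L^r$. The $L^2$ norm is weakly lower semicontinuous on $L^r$, so $\liminf\int|M_jJv_j|^2\ge\int|MJv|^2$. With \eqref{e:cpt} this is the first part of (A2).

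If $v=0$ and $\|v_j\|_0=1$, then $\liminf\|D^mv_j\|_r>0$ by Rellich's theorem. So the second part follows from \eqref{e:cpt} and \eqref{e:two}.

{\bf Step 3: (A1) and (A3).} The first formula in (A1) follows from the fundamental theorem of calculus and Tonelli's theorem, after adding $\g R$. Recall the elementary estimate, valid for $p>1$,
\begin{equation}\label{e:el}
\int_0^1(1+|\alpha+s\beta|)^{p-2}ds\asymp(1+|\alpha|+|\beta|)^{p-2}.
\end{equation}
By it, for $|t|\le1$ the integrand of $t^{-2}\Delta(u,tv)$ is bounded in modulus by
\[
C(1+|D^mu|+|t||D^mv|)^{p-2}|D^mv|^2+C\sum_{k<m,\ r_k>2}\bigl(E(x,Ju)+E(x,Jv)\bigr)^{1-2/r_k}|D^kv|^2 .
\]
The first term is at most $C\Lambda(Ju)|D^mv|^2$ if $p<2$, and at most $C(1+|D^mu|+|D^mv|)^p$ if $p\ge2$. Dominated convergence gives the second part of (A1).

For $v\in X_1$, the majorant $\g(\Lambda(Ju)|D^mv|^2+R(x,Ju)[Jv])$ depends continuously on $u$ in $L^1$. This gives (A3).

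{\bf Step 4: (A4).} If $p\le2$, then $X_0=X$. If $p>2$, then \eqref{G2} and \eqref{e:el} give
\[
\Delta(u,v)\ge c\int\bigl(\Lambda(Ju)|D^mv|^2+|D^mv|^p\bigr)-C\|v\|_0^2 .
\]
For bounded $v$ we have $\|v\|^p\le C\|D^mv\|_p^p+C\|v\|_0^2$. Together with \eqref{e:two} this gives (A4) with $\kappa=p$.

{\bf Step 5.} If $p=2$ or $D^mu\in L^\infty$, then $\Lambda(Ju)\asymp1$. By \eqref{e:two}, $\HH_u=X_0$ with an equivalent norm if $p\ge2$, and $\HH_u=X_1$ if $p<2$. In both cases $X_1$ is dense in $\HH_u$.

Finally let $p=2$. Take for $P(u)$ the operator of the form $Q_u+\g\mathcal R_u+\|\cdot\|^2_{m-1,2}$. It is locally uniformly positive and bounded. The remainder $K(u)$ is compact and norm continuous by \eqref{e:cpt} and polarization. Since $P(u)$ is a nonnegative operator whose form is weakly lower semicontinuous as in Step 2 and continuous as in (A3), it is natural to test it on fixed vectors: for fixed $v$, the function $M(x,Ju)Jv$ depends continuously on $u$ in $L^2$, by the majorant of Step 3. For $\|\zeta\|\le1$ the functions $M(x,Ju)J\zeta$ are bounded in $L^2$. Splitting $\Omega$ by Egorov's theorem into a set of uniform convergence of $M$ and a set of small measure, on which $|MJv|^2$ has uniformly small integral, we see that $P(u)v$ is continuous in $u$. The same splitting, applied to the difference quotients of $\nabla\FF$, shows that $B(u)=P(u)+K(u)$ is its G\^ateaux derivative.
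\end{proof}

\begin{corollary}
Assume $\GG_p$ and the Palais--Smale condition. Let $b_1<b_2$ be regular values of $\FF$, and let $\beta_q$ be the Betti numbers of $(\{\FF\le b_2\},\{\FF\le b_1\})$ over a field. If the critical points between these levels are nondegenerate, then the numbers $N_q$ of those with Morse index $q$ satisfy
\[
\sum_qN_qt^q=\sum_q\beta_qt^q+(1+t)\mathcal Q(t),
\]
where $\mathcal Q$ is a polynomial with nonnegative integer coefficients. Nondegeneracy can always be achieved by a $C^1$-small perturbation supported arbitrarily near these critical points.
\end{corollary}

\begin{proof}
Combine Theorems \ref{t:morse} and \ref{t:MP} with the Morse relations \cite[Theorem I.4.3]{Ch}.
\end{proof}

\subsection{Smooth critical points under Hypothesis $\FF_p$}

Under $\FF_p$ with $p>2$, convexity along a subspace of finite codimension may fail in every $W^{m,p}$-neighborhood. But Lemma~\ref{l:rad} needs only monotonicity along rays. A related inequality is used in \cite[Section 3]{ACS} at nondegenerate solutions of scalar equations.

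\begin{theorem}\label{t:smooth}
Let $p\ge2$ and let $\partial\Omega$ be smooth. Let $F$ satisfy $\FF_p$ and be $C^3$ in $(x,\xi)$, $x\in\overline\Omega$. Let $u_0\in C^{m,\sigma}(\overline\Omega,\R^N)$, $0<\sigma<1$, be a critical point of $\FF$ on $u_0+W^{m,p}_0$. Let $\mu$ and $\nu$ be the index and nullity of $Q=Q_{u_0}$ on $W_0^{m,2}$. Then $\FF$ splits at $u_0$ in $W^{m,p}_0$, with $\dim Y=\mu$, $\dim Z=\nu$ and $\FF^\circ\in C^2$.
\end{theorem}

\begin{proof}
{\bf Step 1.} We use the Schauder theory of strongly elliptic systems in divergence form with $C^{0,\sigma}$ coefficients \cite[\S6.4]{Mo}. It states that if $v\in W_0^{m,2}$ solves $Q(v,\zeta)=\int h\cdot J\zeta$ for all $\zeta\in W_0^{m,2}$, with $h\in C^{0,\sigma}$, then
\[
\|v\|_{C^{m,\sigma}}\le C(\|h\|_{C^{0,\sigma}}+\|v\|_2).
\]
It also applies to $Q-\lambda(\cdot,\cdot)_{L^2}$. So the negative and null eigenspaces $Y,Z$ of $Q$ with respect to $L^2$ lie in $C^{m,\sigma}$. Let $W_0\subset W_0^{m,2}$ be the $L^2$-orthogonal complement of $V=Z\oplus Y$, and let $W=W_0\cap W_0^{m,p}$.

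For $h\in C^{0,\sigma}$, let $Lh\in W_0$ solve $Q(Lh,w)=\int h\cdot Jw$ for all $w\in W_0$. The Lagrange multiplier of this problem lies in $V$, so $L$ is bounded into $W_0\cap C^{m,\sigma}$. The map
\[
(v,\psi)\mapsto L\,F_\xi(\cdot,J(u_0+v+\psi))
\]
from $V\times(W_0\cap C^{m,\sigma})$ to $W_0\cap C^{m,\sigma}$ is $C^1$. At the origin it vanishes, its $\psi$-derivative is the identity, and its $v$-derivative is zero. The implicit function theorem gives a $C^1$ map $\psi$ with $\psi(0)=0$, $\psi'(0)=0$ and $\FF'(u_0+v+\psi(v))|_W=0$. Then $g(v)=\FF(u_0+v+\psi(v))$ is $C^2$ and $g''(0)=Q|_V$.

{\bf Step 2.} Let $\xi$ be bounded, and let the components $\eta^k$ with $p_k=\infty$ be small. Put $M=\int_0^1F_{\xi\xi}(x,\xi+t\eta)\,dt$. We claim that
\begin{equation}\label{e:pt}
M[\eta,\eta]\ge c(|\eta^m|^2+|\eta^m|^p)-C\sum_{k<m}|\eta^k|^2-C\sum_{k<m,\ p_k<\infty}|\eta^k|^{p_k}.
\end{equation}
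The top order part gives the first term, by \eqref{e:el}. Let $e=\sum_{p_k<\infty}|\eta^k|^{p_k}$. A term $(k,l)$ with $k<m$ is at most
\[
C(1+e^{1-1/p_k-1/p_l})|\eta^k||\eta^l|\le C|\eta^k||\eta^l|+Ce^{1-1/p_k}|\eta^k| .
\]
The last summand is at most $\delta e+C_\delta|\eta^k|^{p_k}$ if $p_k<\infty$, and at most $\delta e$ if $p_k=\infty$, with $\delta$ small. This proves \eqref{e:pt}.

{\bf Step 3.} We claim that $\Delta(u,w)\ge c\|w\|_{m,p}^p$ if $u$ is $C^m$-close to $u_0$ and $w\in W$ is small in $W^{m,p}$. If not, there are $u_j\to u_0$ in $C^m$ and nonzero $w_j\to0$ in $W$ with
\[
\Delta(u_j,w_j)\le t_j^2/j,\qquad t_j^2=\|w_j\|_{m,2}^2+\|w_j\|_{m,p}^p .
\]
We may assume that $w_j/t_j\rightharpoonup\zeta\in W_0$ in $W^{m,2}$ and that $Jw_j\to0$ a.e. For $k<m$ and $p_k<\infty$ we have $p_k>p$, so $\int|D^kw_j|^{p_k}=o(t_j^2)$. Integrating \eqref{e:pt} therefore gives $c\le C\|\zeta\|_{m-1,2}^2$, and $\zeta\ne0$.

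Let $S\subset\Omega$ be a set on which $Jw_j\to0$ uniformly. Use weak lower semicontinuity on $S$, and \eqref{e:pt} on its complement. This gives
\[
0\ge\int_SF_{\xi\xi}(x,Ju_0)[J\zeta,J\zeta]-C\int_{\Omega\setminus S}\sum_{k<m}|D^k\zeta|^2 .
\]
By Egorov's theorem we may let $|\Omega\setminus S|\to0$. Then $Q(\zeta)\le0$, which is impossible for $0\ne\zeta\in W_0$.

{\bf Step 4.} By Step 3, the points $u_0+v+\psi(v)$ are the only solutions of $\FF'|_W=0$ near $u_0$ in $W^{m,p}$. Also, Lemma~\ref{l:rad} applies to $\FF(u_0+v+\psi(v)+w)-g(v)$, and brings $\FF$ to the form $g(v)+\|w\|^2$. Now apply Proposition~\ref{p:cc} to $g$ on $Z\oplus Y$. The reduced function is $C^2$ by the implicit function theorem.
\end{proof}

\subsection{Optimality}

\begin{theorem}\label{t:sharp}
Let $1<p<\infty$, $k<m$ and $(m-k)r<n$. Let $\tau\ge0$ satisfy $\tau>1-2/r_k$. There is a scalar integrand satisfying \eqref{G1}, and \eqref{G2} with $R[\eta]$ replaced by $E^\tau|\eta^k|^2$, for which $\FF$ has a critical point $u_0\in W_0^{m,p}(\Omega)$ with the following property: $Q_{u_0}(v)\ge c\|v\|_{m,r}^2$ on $W_0^{m,r}$, but $u_0$ is not a local minimizer. So the Morse lemma fails at $u_0$.

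For all $p>2$, $n\ge3$ and $m\ge1$, such an integrand can be chosen to satisfy Hypothesis $\FF_{p,1,m,n}$ of \cite{Lu}.
\end{theorem}

\begin{proof}
Take disjoint balls $B(x_j,3\rho_j)\subset\Omega$, and define $A_j\ge2$ by $A_j^p\rho_j^n=2^{-j}$. Let $\theta\in C_c^\infty(B(0,2))$ equal $x_1^m/m!$ on $B(0,1)$, and put
\[
u_0=\sum_jA_j\rho_j^m\,\theta((x-x_j)/\rho_j)\in W_0^{m,p}.
\]
Then $|D^mu_0|=A_j$ on $B_j=B(x_j,\rho_j)$.

Let $\Psi(\xi^m)=(1+|\xi^m|^2)^{p/2}$ and $\alpha=(k,0,\dots,0)$. Choose $0\le b\in C_c^\infty(1/2,2)$ with $b(1)=1$, and put
\[
F=\Psi(\xi^m)-\Psi'(D^mu_0)\cdot\xi^m-\sum_j\mathbf 1_{B_j}(x)A_j^{p\tau}\delta_j^2\;b\Bigl(\frac{|\xi^m|}{A_j}\Bigr)\,b\Bigl(\frac{\xi_\alpha-D^\alpha u_0(x)}{\delta_j}\Bigr).
\]
The second $\xi_\alpha$-derivative of the $j$th term is $O(|\xi^m|^{p\tau})$. The term itself and its other derivatives of order at most two tend to $0$ uniformly as $\delta_j\to0$. So the growth conditions hold if each $\delta_j$ is small enough.

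The sum vanishes for $\xi$ near $Ju_0(x)$. Hence $u_0$ is a critical point, and
\[
Q_{u_0}(v)=\int\Psi''(D^mu_0)[D^mv,D^mv]\ge c\|v\|_{m,r}^2 .
\]

If $p\ge2$, let $\omega\in C_c^\infty(B(0,3))$ equal $x_1^k/k!$ on $B(0,2)$. If $p<2$, let $\omega\in C_c^\infty(B(0,1))$ equal $x_1^k/k!$ on $B(0,1/2)$. Put $v_j=\delta_j\rho_j^k\,\omega((x-x_j)/\rho_j)$. For small $\delta_j$ we have $|D^mv_j|\le1$ and $v_j\to0$ in $W^{m,p}$.

On the support of $D^mv_j$, $|D^mu_0|$ equals $0$ if $p\ge2$ and $A_j$ if $p<2$. On $B(x_j,\rho_j/2)$ we have $D^\alpha v_j=\delta_j$ and $D^mv_j=0$. Therefore
\begin{align*}
\FF(u_0+v_j)-\FF(u_0)&\le\delta_j^2\rho_j^n\bigl(CA_j^{r-2}\rho_j^{-2(m-k)}-cA_j^{p\tau}\bigr)\\
&=\delta_j^2\rho_j^n\bigl(C\,2^{2j(m-k)/n}A_j^{p(1-2/r_k)}-cA_j^{p\tau}\bigr).
\end{align*}
This is negative if the $\rho_j$ were chosen small enough.

For the last claim take $k=m-1$ and $2/n<\tau<1-2/p_{m-1}$. This is possible since $p>2$; when $p=n$, take $p_{m-1}$ large.
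\end{proof}

For $p\ne2$, the space $X_1$ need not be dense in $\HH_u$. This is the Lavrentiev phenomenon for weighted Sobolev spaces \cite{Zh}, and it affects the splitting theorem.

\begin{theorem}\label{t:gap}
Let $p>n\ge3$. There are an integrand satisfying $\GG_p$ and a closed subspace $X\subset W^{1,p}(B(0,2),\R^2)$ for which $\FF|_X$ has a critical point with $\mu=0$ and $\nu=1$, near which no homeomorphism brings $\FF$ to the form $\|w\|^2+f^\circ(z)$, $z\in\R$.
\end{theorem}

\begin{proof}
Let $X$ consist of the pairs $(u,z)$ in which $z$ is constant and $u=u(s)$, $s=|x|$, is radial, vanishes at $0$ and is constant for $s\ge1$. Put $\Psi(t)=(1+t^2)^{p/2}$, and let $\sigma(s)=-s^{1-n}/j$ on $(2^{-j},2^{1-j})$, $j\ge1$. Since $p>n$, both $\sigma$ and $s^{1-n}$ lie in $L^{p'}(s^{n-1}ds)$. For $\Gamma\in C^2(\R^2)$ consider
\[
\FF(u,z)=\int_0^1(\Psi(u')-\sigma u')s^{n-1}ds+\Gamma(u(1),z).
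\]
Up to a constant, this is the restriction to $X$ of an integral satisfying $\GG_p$. Its principal part is a multiple of $(1+|Du|^2+|Dz|^2)^{p/2}$, and $\Gamma(u,z)$ is averaged over $1<|x|<2$.

Define $u_\lambda$ by $\Psi'(u_\lambda')=\sigma+\lambda s^{1-n}$ and $u_\lambda(0)=0$, and put $y_\lambda=u_\lambda(1)$. Then $u_\lambda\to u_0$ in $W^{1,p}$ as $\lambda\to0$. The point $(u_\lambda,z)$ is critical if $\nabla\Gamma(y_\lambda,z)=(-\lambda,0)$. Put
\[
\frac1{k(\lambda)}=\int_0^1\frac{s^{1-n}}{\Psi''(u_\lambda')}\,ds .
\]
We have $\Psi''(u_\lambda')\asymp(1+|\sigma+\lambda s^{1-n}|)^{(p-2)/(p-1)}$. Since $p>n$, the integral is finite for $\lambda=0$ and for $\lambda=1/j$. Minimizing $\int\Psi''(u_\lambda')v'^2s^{n-1}ds$ for given $v(1)$, we find that the index and nullity at $(u_\lambda,z)$ are those of the matrix
\[
\operatorname{diag}(k(\lambda),0)+\Gamma''(y_\lambda,z).
\]
As $u_{1/j}'=0$ on $(2^{-j},2^{1-j})$ and $n\ge3$, we have $k(1/j)\to0$, whereas $k(0)>0$.

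Put $z_i=4^{-i}$. Choose $\lambda_i\to0$ among the numbers $1/j$ so that $b_i=\lambda_i-\frac12k(0)(y_{\lambda_i}-y_0)$ satisfies $|b_i|\le z_i^2$. Let $\chi\in C_c^\infty(B(0,1))$ equal $1$ near $0\in\R^2$, and set
\[
\Gamma=-\tfrac14k(0)(y-y_0)^2-\sum_i\chi\Bigl(\frac{2(y-y_{\lambda_i},z-z_i)}{z_i}\Bigr)\bigl(b_i(y-y_{\lambda_i})+z_i(z-z_i)^2\bigr).
\]
The summands have disjoint supports and $C^2$ norms $O(z_i)$, so $\Gamma\in C^2$. The point $(u_0,0)$ is critical with matrix $\operatorname{diag}(k(0)/2,0)$, so $\mu=0$ and $\nu=1$ there. The points $(u_{\lambda_i},z_i)$ converge to it and are critical, with matrices $\operatorname{diag}(k(\lambda_i)-k(0)/2,-2z_i)$. For large $i$ they are nondegenerate of index $2$, so $C_2\ne0$ at them by Theorem~\ref{t:morse}.

On the other hand, $\|w\|^2+f^\circ(z)$ with $z\in\R$ has $C_2=0$ at every point. Where $w\ne0$, the sublevel set is locally a product with a half-line. Where $w=0$, contracting $w$ leaves a pair of subsets of $\R$.
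\end{proof}

\begin{remark}
Some cases are not settled here.
\begin{itemize}
\item We do not know whether the phenomenon of Theorem~\ref{t:gap} occurs for $X=W_0^{m,p}$, or for $p<2$.
\item For $m=1$ and $p\le2n/(n+2)$, Hypothesis $\GG_p$ admits only convex integrands. Theorem~\ref{t:sharp} with $\tau=0$ shows that for $p<2n/(n+2)$ even bounded lower order second derivatives destroy the Morse lemma. The endpoint is left open.
\item For scalar second order equations with regular solutions, \cite{CDV2} gives critical group estimates under weaker growth conditions, and partly for the singular $p$-Laplacian. Those results are not all contained in ours.
\end{itemize}
\end{remark}

\appendix
\section{Appendix: Comparison of Hypotheses $\FF_p$ and $\GG_p$}\label{app}

We have $|\xi^l|\le E^{1/p_l}$ when $p_l<\infty$. So integrating the bounds in $\FF_p$ along $t\xi$ gives \eqref{G1}, with $F_{\xi^k}(\cdot,0)$ absorbed in $a$.

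If $p=2$, then $r_k=p_k>2$ for $k<m$, and
\[
|F_{\xi^k\xi^l}||\eta^k||\eta^l|\le\g\,(E^{1/2-1/p_k}|\eta^k|)(E^{1/2-1/p_l}|\eta^l|).
\]
Young's inequality gives \eqref{G2}. Thus $\FF_2$, and in particular Lu's $\FF_{2,N,m,n}$, implies $\GG_2$.

If $2\le p<n/m$ and $F=(1+|\xi^m|^2)^{p/2}+G(x,\xi^0)$, then \eqref{G2} allows
\[
|G_{\xi^0\xi^0}|\le C\bigl(1+|\xi^0|^{2mp/(n-mp)}\bigr).
\]
For $m=1$ the exponent is $2p^*/n$. Strictly below it, convexity along a subspace of finite codimension was proved for scalar equations in \cite[Section 3]{ACS}.

\end{document}
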